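\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmk*}{Remark}

\newcommand{\Mot}{\mathrm{Mot}^{\mathrm{loc}}}
\newcommand{\U}{\mathcal{U}_{\mathrm{loc}}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
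\DeclareMathOperator*{\colim}{colim}

\title{The affine line obstructs compact generation of $\Mot$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of Ramzi's theorem that localizing motives are not compactly generated. In place of the Kaledin--Mathew degeneration theorem, it uses the Chern character of a single unit and the fact that an odd prime $p$ does not divide $\frac{p-1}{2}!$.
\end{abstract}

\section*{Introduction}

The universal finitary localizing invariant of Blumberg, Gepner and Tabuada \cite{BGT} takes values in the category $\Mot$ of localizing motives. Efimov showed that this category is rigid, and that its analogue over $\Q[x]$ is not compactly generated \cite[Theorem 0.3, Corollary 12.11]{rigidity}. Ramzi \cite{ramzi} then ruled out compact generation over every connective $\mathbb E_2$-ring with nonzero rationalization, including the sphere. We reprove his result in the same generality, with the affine line as the witness.

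\begin{thm*}
If $R$ is a connective $\mathbb E_2$-ring spectrum with $R_\Q\neq 0$, then the motive of $R[x]=R\otimes\Sigma^\infty_+\mathbb N$ is not a filtered colimit of compact objects of $\Mot_R$. Hence $\Mot_R$ is not compactly generated.
\end{thm*}

The main step in \cite{ramzi} is that, in characteristic zero, the circle acts trivially on the Hochschild homology of a compact motive. This is a form of Kaledin's noncommutative Hodge-to-de Rham degeneration \cite{kaledin}. It is obtained by running Mathew's proof \cite{akhil} for motives, and so relies on cyclotomic spectra, B\"okstedt periodicity and the K\"unneth theorem for $\mathrm{TP}$.

We use none of these results. Instead we consider the unit $1+x\eps$, where $\eps^2=0$, and decompose its Chern character in negative cyclic homology by the degree in $x$. If the Theorem failed, then over some finitely generated ring of characteristic zero only finitely many components would be nonzero. But a direct computation shows that the $p$-th component is nonzero for every odd prime $p$ that is not invertible.

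\begin{rmk*}
We keep from \cite{ramzi} the reduction to $\pi_0(R)_\Q$, the use of the circle action on Hochschild homology, and the descent of compact motives to a smaller ring, which we prove directly. As there, Efimov's rigidity theorem is an input. Working at large primes of a finitely generated ring is also the strategy of \cite{DI,kaledin,akhil}. The Chern character of a $K$-theory class of a tensor product was used as an obstruction by Efimov in \cite{compactif}. The unit $1+x\eps$ is the textbook example of a nonzero class in $NK_1$, and the formula for the Chern character of a unit is classical \cite[\S 8.4]{loday}.
\end{rmk*}

\section*{Conventions}

Categories are $\infty$-categories, and commutative rings are discrete. We write $\Mot_R$ for the target of the universal finitary localizing invariant $\U$ of $R$-linear categories, and $\U(S)$ for $\U(\Perf(S))$. Over a commutative ring $\Lambda$, tensor products and Hochschild homology are relative to $\Lambda$, and $\Lambda[\eps]$ denotes the dual numbers, with $\eps$ in degree $0$. Gradings are homological.

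\section{Preliminaries}

We use three standard facts about motives; see \cite{CT,HSS} and \cite[\S 5]{rigidity}.

\emph{Base change.} Extension and restriction of scalars along a map $R\to R'$ of $\mathbb E_2$-rings preserve exact sequences and filtered colimits of linear categories. They therefore induce an adjoint pair of colimit-preserving functors $X\mapsto X_{R'}$ and $M\mapsto M|_R$ on motives. In particular, $X\mapsto X_{R'}$ preserves compact objects.

\emph{$K$-theory.} Over commutative rings, $\U$ and base change are symmetric monoidal, and the unit $\one$ is compact. The mapping spectrum $K(X)=\mathrm{map}(\one,X)$ is the nonconnective $K$-theory of $C$ when $X=\U(C)$.

\emph{The Chern character.} Over a commutative ring $\Lambda$, Hochschild homology is a symmetric monoidal exact functor $\HH:\Mot_\Lambda\to\Mod_\Lambda^{BS^1}$. Its effect on maps out of the unit is the Chern character $\ch:K(X)\to\HC^-(X)=\HH(X)^{hS^1}$, which lifts the Dennis trace \cite{tabuada}. For a flat $\Lambda$-algebra $S$, the spectrum $\HC^-(S)$ is computed by the usual complex $(C(S)[[u]],b+uB)$, where $C(S)$ is the normalized Hochschild complex and $|u|=-2$. This identification is natural in the underlying cyclic module \cite{hoyois}.

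\medskip

Given a pairing $Y\otimes D\to\one$ in $\Mot_\Lambda$, a class $\xi\in K_0(D\otimes X)$ defines a map
\[
\langle\xi\rangle:Y\xrightarrow{\ \id\otimes\xi\ }Y\otimes D\otimes X\longrightarrow X,
\]
and $g\circ\langle\xi\rangle=\langle(\id\otimes g)\xi\rangle$ for any $g:X\to X'$. Maps of this form are called \emph{trace-class}. They are closed under composition with arbitrary maps on either side, and an object whose identity is trace-class is dualizable.

\begin{thm}[{Efimov, \cite[Theorem 0.3]{rigidity}}]\label{thm:rigid}
For a commutative ring $\Lambda$, the category $\Mot_\Lambda$ is rigid. In particular, each of its objects is a filtered colimit $X=\colim_i X_i$ in which all the maps $X_i\to X$ are trace-class.
\end{thm}

The second sentence holds in any rigid category. Indeed, such a category is dualizable, so the $X_i\to X$ can be taken to be compact morphisms, and these are trace-class by \cite[Corollary 4.52]{locrig}; see also \cite[\S 1.2]{limits}.

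\begin{lm}\label{lm:descent}
Let $A$ be a commutative ring, and let $\Lambda,\Lambda'$ denote finitely generated subrings of $A$.
\begin{enumerate}
\item[(a)] For $X\in\Mot_\Lambda$, we have $\colim_{\Lambda'\supseteq\Lambda}K(X_{\Lambda'})\simeq K(X_A)$.
\item[(b)] Every compact $M\in\Mot_A$ is of the form $N_A$, for some $\Lambda$ and some dualizable $N\in\Mot_\Lambda$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) Both sides preserve colimits in $X$, so we may take $X$ to be the motive of a category. The claim then holds because $K$-theory preserves filtered colimits.

(b) Since $\colim_\Lambda A\otimes^{\mathbb L}_\Lambda A\simeq A$, the map $\colim_\Lambda(M|_\Lambda)_A\to M$ is an equivalence for motives of categories, hence for all motives. As our $M$ is compact, it is a retract of $X_A$ for some $\Lambda$ and some $X\in\Mot_\Lambda$. By Theorem \ref{thm:rigid} and compactness again, $\id_M$ factors as
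\[
M\xrightarrow{\ s\ }Y_A\xrightarrow{\ c_A\ }X_A\xrightarrow{\ r\ }M,
\]
where $c=\langle\xi\rangle$ for a pairing $Y\otimes D\to\one$ and a class $\xi\in K_0(D\otimes X)$ over $\Lambda$. We are free to enlarge $\Lambda$ and base change these data.

By (a), we may assume that $(\id\otimes sr)\xi_A=\eta_A$ for some $\eta\in K_0(D\otimes Y)$. Put $e=\langle\eta\rangle:Y\to Y$. Then $e_A=src_A$ is an idempotent with image $M$, and $e_Asr=sr$. So $(\id\otimes e)\eta$ and $\eta$ agree over $A$, and by (a) we may assume that they agree over $\Lambda$. This gives $e^2=e$ in the homotopy category. That category is triangulated and has countable sums, so $e$ splits \cite[Proposition 3.2]{BN}. Its image $N$ satisfies $N_A\simeq M$. Finally, $\id_N$ factors through the trace-class map $e$, so $N$ is dualizable.
\end{proof}

\section{The proof}

Let $\Lambda$ be a commutative ring and $S$ a flat $\Lambda$-algebra. The cyclic bar construction of $S[x]$ is graded by the total degree in $x$, which we call the \emph{weight}. Let $\pr_n$ be the projection onto weight $n$. It acts $S^1$-equivariantly on $\HH(S[x])\simeq\HH(\Lambda[x])\otimes\HH(S)$, through the first factor, and hence acts on $\HC^-(S[x])$.

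We first observe that a dualizable motive can reach only finitely many weights.

\begin{prop}\label{prop:finite}
Let $N\in\Mot_\Lambda$ be dualizable, let $f:N\to\U(\Lambda[x])$ be a map, and let $\alpha$ be in the image of
\[
f\otimes\id:K_1(N\otimes\U(S))\to K_1(S[x]).
\]
Then $\pr_n\ch(\alpha)=0$ for all but finitely many $n$.
\end{prop}

\begin{proof}
Write $H=\HH(\Lambda[x])=\bigoplus_nH(n)$ for the weight decomposition. The homotopy groups of $H$ lie in degrees $0$ and $1$. The object $V=\HH(N)$ is dualizable, hence perfect as a $\Lambda$-module. So there is a $d\geq0$ such that $V^\vee\otimes H$ and all its summands have no homotopy above degree $d$.

On such objects, $\pi_0$ of the limit over $BS^1=\mathbb{CP}^\infty$ can be computed on the finite skeleton $\mathbb{CP}^m$ for any $m$ with $2m>d$. Finite limits commute with direct sums, so
\[
\HH(f)\in\pi_0(V^\vee\otimes H)^{hS^1}=\bigoplus_n\pi_0(V^\vee\otimes H(n))^{hS^1}.
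\]
Thus $\pr_n\circ\HH(f)$ is equivariantly null for almost all $n$. For these $n$, writing $\alpha=(f\otimes\id)\beta$, we get
\[
\pr_n\ch(\alpha)=\big((\pr_n\circ\HH(f))\otimes\id\big)\ch(\beta)=0.\qedhere
\]
\end{proof}

Next we compute, with $S=\Lambda[\eps]$.

\begin{prop}\label{prop:unit}
Let $p$ be an odd prime that is not invertible in $\Lambda$. Then the class $[1+x\eps]\in K_1(\Lambda[\eps][x])$ satisfies $\pr_p\ch[1+x\eps]\neq0$.
\end{prop}

\begin{proof}
We write normalized Hochschild chains as $(a_0,\dots,a_n)$. Such a chain vanishes if $a_i\in\Lambda$ for some $i>0$, and
\begin{align*}
b(a_0,\dots,a_n)&=\sum_{i=0}^{n-1}(-1)^i(a_0,\dots,a_ia_{i+1},\dots,a_n)+(-1)^n(a_na_0,a_1,\dots,a_{n-1}),\\
B(a_0,\dots,a_n)&=\sum_{i=0}^n(-1)^{ni}(1,a_i,\dots,a_n,a_0,\dots,a_{i-1}).
\end{align*}

Start with the universal unit $z\in\Lambda[z^{\pm1}]$, and let $\gamma_j=(z^{-1},z,\dots,z^{-1},z)$, with $2j+2$ entries. Then $b\gamma_0=0$ and
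\[
B\gamma_j=(j+1)\big((1,z^{-1},z,\dots,z^{-1},z)-(1,z,z^{-1},\dots,z,z^{-1})\big)=(j+1)\,b\gamma_{j+1}.
\]
So $\sum_{j\geq0}(-1)^jj!\,\gamma_ju^j$ is a $(b+uB)$-cycle lifting $\gamma_0$, the Dennis trace of $[z]$. Since $\HH_*(\Lambda[z^{\pm1}])$ vanishes above degree $1$, the map $\HC_1^-\to\HH_1$ is injective for this ring. Hence this cycle represents $\ch[z]$.

Now substitute $z=1+x\eps$ and $z^{-1}=1-x\eps$. We find that $\ch[1+x\eps]$ is represented by
\[
\sum_{j\geq0}j!\,(1-x\eps,\underbrace{x\eps,\dots,x\eps}_{2j+1})\,u^j.
\]
Its part of weight $p=2j+1$ is the single term $j!\,(1,x\eps,\dots,x\eps)\,u^j$. Suppose that this is a boundary. Setting $x=1$ and taking the coefficient of $u^j$ gives
\[
j!\,(1,\eps,\dots,\eps)\in b\,C_{p+1}(\Lambda[\eps])+B\,C_{p-1}(\Lambda[\eps]).
\]
Each $C_n(\Lambda[\eps])$ is free on $v_n=(1,\eps,\dots,\eps)$ and $w_n=(\eps,\eps,\dots,\eps)$. As $p$ is odd,
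\[
bv_{p+1}=2w_p,\qquad bw_{p+1}=0,\qquad Bv_{p-1}=0,\qquad Bw_{p-1}=p\,v_p.
\]
Comparing coefficients of $v_p$ shows that $j!\in p\Lambda$. But $j<p$, so $j!$ is prime to $p$. Hence $1\in p\Lambda$, contrary to our assumption.
\end{proof}

It remains to put the two propositions together.

\begin{proof}[Proof of the Theorem]
Since $R$ is connective, it has an $\mathbb E_2$-map to the commutative ring $A=\pi_0(R)\otimes\Q$, which is nonzero by hypothesis. Suppose that $\U(R[x])$ is a filtered colimit of compact motives. Then so is its base change $\U(A[x])\in\Mot_A$. The functor $K_1(-\otimes\U(A[\eps]))$ preserves filtered colimits. So there are a compact $M\in\Mot_A$, a map $f:M\to\U(A[x])$ and a class $\beta\in K_1(M\otimes\U(A[\eps]))$ with
\begin{equation}\label{eq:factor}
(f\otimes\id)\beta=[1+x\eps].
\end{equation}

By Lemma \ref{lm:descent}(b), $M\simeq N_A$ with $N$ dualizable over a finitely generated subring $\Lambda\subseteq A$. Then
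\[
f\in K_0\big((N^\vee\otimes\U(\Lambda[x]))_A\big),\qquad\beta\in K_1\big((N\otimes\U(\Lambda[\eps]))_A\big),
\]
and \eqref{eq:factor} is an equation in $K_1(\U(\Lambda[\eps][x])_A)$. By Lemma \ref{lm:descent}(a), after enlarging $\Lambda$, both $f$ and $\beta$ are defined over $\Lambda$ and \eqref{eq:factor} holds over $\Lambda$. Propositions \ref{prop:finite} and \ref{prop:unit} now show that all but finitely many primes are invertible in $\Lambda$.

This is impossible. The ring $\Lambda$ is finitely generated and $\Lambda\otimes\Q\neq0$, so the Nullstellensatz gives a ring map $\Lambda\to\mathcal O_F[1/m]$ for some number field $F$ and some $m\geq1$. No prime $p\nmid m$ is invertible in the target.
\end{proof}

\begin{rmk}
For $R=\Sph$ one can skip Lemma \ref{lm:descent}: base change to $\Z$, where compact motives are dualizable by rigidity, and apply the two propositions with $\Lambda=\Z$. In every case the argument needs infinitely many non-invertible primes. So, like \cite{ramzi}, it does not address motives over $\mathbb F_p$-algebras.
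\end{rmk}

\end{document}
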